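\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oF}{\overline F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Similarity of null recurrent renewal shifts:\\ beyond the Darling--Kac law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when two null recurrent Markov shifts are similar, that is, have a common measure preserving extension. It is classical that the ratio of their Green functions must then converge. We prove that it must have bounded variation along every sparse sequence of scales. For return times with tails of regularly varying order, including the semistable ones, similarity is governed by the total variation distance $d_j$ between the laws of the time needed for about $2^j$ returns: $\sum d_j<\infty$ is sufficient and $\sum d_j/\log j<\infty$ is necessary. For slowly oscillating perturbations of a tail we obtain an exact criterion. We deduce that null recurrent Markov shifts cannot be classified by countable structures, up to isomorphism or up to similarity, even when all their Darling--Kac limit laws are prescribed.
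\end{abstract}

\section{Introduction and summary of main results}\label{sec-intro}

The Darling--Kac law \cite{DK} describes the occupation times of a null recurrent Markov chain whose return time has a regularly varying tail. Kevei and Terhesiu \cite{KT,KT2} showed that much of this theory survives for semistable tails. There the laws of the return times merge with a family of semistable laws, in the sense of Cs\"org\H{o} and Megyesi \cite{CM}, and the occupation times converge along subsequences. We ask how much of the dynamical system these limit laws determine, and what else is needed for two null recurrent Markov shifts to be essentially the same.

Aperiodic positive recurrent Markov shifts are classified by entropy (Friedman and Ornstein \cite{FO}, Ito, Murata and Totoki \cite{IMT}). In infinite measure there is an earlier obstruction, because two transformations need not even have a common extension. Those that do are called similar. Aaronson \cite{A77} proved that similar Markov shifts have asymptotically proportional return sequences; these are the normalising sequences of the Darling--Kac law. In the other direction, Aaronson and Keane \cite{AK} used an equivalence relation between renewal sequences to prove that aperiodic recurrent random walks on $\Z$ with finite seventh moment are isomorphic; see also \cite[Chapter 5]{A}. Zweim\"uller \cite{Z} showed that many nonuniformly expanding maps are similar to Markov shifts, so Markov shifts are the model case. We know of no earlier invariant that separates two renewal shifts with asymptotically equal, smooth, regularly varying tails.

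Section~\ref{sec-energy} provides such an invariant. Theorem~\ref{thm-var}, which has no hypothesis on the tails, says that the ratio of the Green functions of similar Markov shifts has bounded variation along every sparse sequence of scales. The proof uses a random decomposition of time into cells, set up in Section~\ref{sec-cells}, and a quadratic identity. The identity shows that one renewal set cannot be turned into another by deleting points evenly. A discrepancy at a given scale has to be paid for by deleting whole clusters, and each point can be deleted only once.

In Section~\ref{sec-rate} we compare the laws of the time needed for about $2^j$ returns. If $d_j$ is their total variation distance, defined in \eqref{eq-dj}, then Theorem~\ref{thm-rate} gives
\[
\sum_j d_j<\infty\quad\Longrightarrow\quad\text{similar}\quad\Longrightarrow\quad\sum_{j}\frac{d_j}{\log j}<\infty .
\]
The first implication is general. The second holds under the tail condition \eqref{eq-tail}, which covers the aperiodic laws considered in \cite{KT}. Thus merging alone does not make two systems similar; the rate of merging decides. We do not close the remaining gap, a factor $\log j$, in general. In Section~\ref{sec-examples} we close it for slowly oscillating perturbations of a tail (Theorem~\ref{thm-exact}), and we apply this to Wang maps. In Section~\ref{sec-anti} we show that no classification of null recurrent Markov shifts by numbers, or by any countable structures, is possible (Theorem~\ref{thm-anti}). Three technical proofs are postponed to the Appendix.

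\subsection{Renewal shifts and similarity}

Let $f=(f_n)_{n\ge1}$ be a probability distribution with infinite mean. Let $\mu_f$ be the shift invariant $\sigma$-finite measure on nonempty sets $R\subset\Z$ such that $\mu_f(0\in R)=1$ and, given $0\in R$, the gaps between consecutive points of $R$ are iid with law $f$. We write $T_f$ for the shift with this measure. It is conservative and ergodic, and it is the two-sided version of the renewal shift in \cite{KT}. Primes refer to a second law $f'$; derivatives are denoted by dots.

Two measure preserving transformations are \emph{similar} if, after multiplying their measures by positive constants, they are factors of one measure preserving transformation. This is an equivalence relation \cite[Section 3.1]{A}. Isomorphism is also understood up to a constant multiple of the measure. The shifts $T_f$ and $T_{f'}$ are similar exactly when there is a shift invariant measure $\lambda$ on pairs $(R,R')$ with marginals $\kappa\mu_f$ and $\kappa'\mu_{f'}$, for some $\kappa,\kappa'>0$. We call $\lambda$ a \emph{joining}.

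The two-sided shift of an irreducible null recurrent Markov chain has $T_f$ as a factor, where $f$ is the law of the return time to a fixed state. It also has the one-sided shift as a factor. So all our statements on similarity apply to arbitrary such chains.

Let $\bB$ be the Bernoulli shift on $[0,1]^\Z$. We write $f\approx f'$ if $T_f\times\bB$ and $T_{f'}\times\bB$ are isomorphic. This implies that $T_f$ and $T_{f'}$ are similar.

\subsection{Generating functions and the tail condition}

We identify a sequence indexed by $\N_0$ with its power series in $z$, so products are convolutions, and $\|\cdot\|$ is the $\ell^1$ norm of the coefficients. With $\oF(n)=\sum_{k>n}f_k$ we have $1-f=(1-z)\oF$. The renewal sequence is $u=1/(1-f)$. The function
\[
\Phi(s)=1-f(e^{-s})=\Big(\sum_{n\ge0}u_ne^{-sn}\Big)^{-1},\qquad s>0,
\]
is the reciprocal of the Green function. It is increasing and concave, and $\Phi(0+)=0$.

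If each point of $R$ is kept independently with probability $t\in(0,1]$, the gaps of the thinned set have law
\begin{equation}\label{eq-qt}
q_t=\frac{tf}{1-(1-t)f}.
\end{equation}
This is the law of the time needed for a geometric number of returns with mean $1/t$.

Where indicated, we assume the \emph{tail condition}
\begin{equation}\label{eq-tail}
\gcd\{n:f_n>0\}=1\quad\text{and}\quad \oF(n)\asymp 1/A(n),
\end{equation}
where $A$ is regularly varying with index $\alpha\in(0,1)$ and $\asymp$ means that the ratio is bounded above and below. No smoothness of $f$ is required. We take $A$ continuous and strictly increasing with $A(1)=1$, and denote its inverse by $b$. By Karamata's theorem, $\Phi(s)\asymp1/A(1/s)$ as $s\to0$. For this theorem and for Potter's bounds we refer to \cite[Chapter 1]{BGT}.

A positive sequence $(x_k)$ is called \emph{$K$-sparse} if $x_{k+1}\le k^{-K}x_k$ for all large $k$.

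\section{Cells of a joining}\label{sec-cells}

In this section and the next, $f$ and $f'$ are arbitrary and $\lambda$ is a fixed joining. Constants $C$ may depend on $\lambda$, while the exponents $c$, $K$, $K_0$ are absolute.

\subsection{Definition and some properties}

Give each bond $\{n,n+1\}$ an independent standard exponential label; we keep the name $\lambda$ for the enlarged measure. For $s>0$, cut all bonds with label at most $s$. The remaining intervals of $\Z$ are the \emph{$s$-cells}, and $J_s(y)$ is the one containing $y$. If $S<s$, every $S$-cell is a union of $s$-cells.

Let $G\ge0$ be a function of a cell and of the configuration which commutes with the shift. Its \emph{intensity} is
\[
\la G\ra_s=\int 1_{\{0=\min J_s(0)\}}\,G(J_s(0))\,\dd\lambda .
\]
By shift invariance, for $S<s$ and for such a function $h\ge0$ of a site,
\[
\Big\la\sum_{J\subset I}G(J)\Big\ra_S=\la G\ra_s,\qquad
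\Big\la\sum_{y\in J}h(y)\Big\ra_s=\int h(0)\,\dd\lambda,
\]
where the first sum is over the $s$-cells $J$ in the $S$-cell $I$. Define the masses
\[
m(J)=|R\cap J|/\kappa,\qquad m'(J)=|R'\cap J|/\kappa' .
\]
If $G$ is a function of $s$-cells, then $\la mG\ra_s$ is the expectation of $G(J_s(0))$ given $0\in R$.

Given $0\in R$, the gaps of $R$ are cut at level $s$ independently, each with probability $\Phi(s)$. Hence the cells meeting $R$ have intensity $\phi(s):=\kappa\Phi(s)$, and the number of points of $R$ in such a cell is geometric with parameter $\Phi(s)$. It follows that $\la m\ra_s=1$ and
\begin{equation}\label{eq-mom}
\la m^2\ra_s=a(s):=\frac{2-\Phi(s)}{\phi(s)},\qquad
\la m^j\ra_s\le C\phi(s)^{1-j}\ \ (j=3,4),\qquad
\la1_{\{0<m\le x\}}\ra_s\le\phi(s)^2x .
\end{equation}
The same holds for $R'$, with $\phi'=\kappa'\Phi'$.

Let $\D_s$ be the family of $s$-cells that meet both $R$ and $R'$, and put
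\[
M(s)=\la m1_{\D_s}\ra_s,\quad M'(s)=\la m'1_{\D_s}\ra_s,\quad
\beta(s)=2-M(s)-M'(s),\quad \theta_*(s)=\frac{M'(s)}{M(s)} .
\]
Both $M$ and $M'$ increase to $1$ as $s\downarrow0$. We only consider $s$ so small that $M,M'\ge9/10$. By the Cauchy--Schwarz inequality, $M^2\le\la m^2\ra_s\la1_{\D_s}\ra_s\le2\phi'/\phi$. By symmetry we obtain
\begin{equation}\label{eq-comp}
1/3\le\phi'(s)/\phi(s)\le3 .
\end{equation}
For $S<s$, the difference $\beta(s)-\beta(S)$ is the intensity of $m+m'$ on those $s$-cells which are not in $\D_s$ but lie in a cell of $\D_S$. Also
\begin{equation}\label{eq-theta}
|\theta_*(s)-\theta_*(S)|\le C\,(\beta(s)-\beta(S)) .
\end{equation}

\begin{lemma}\label{lem-cells}
(i) Let $\mathcal F$ be a family of $s$-cells which all meet $R'$. If $\la m'1_{\mathcal F}\ra_s\le\varepsilon$, then $\la m1_{\mathcal F}\ra_s\le C\varepsilon^{1/4}$.

(ii) For $S<s$, with the sum taken over the $s$-cells in an $S$-cell $I$,
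\[
\Big\la\Big|\sum_{J\subset I}\Big(\frac{m(J)^2}{a(s)}-m(J)\Big)\Big|\Big\ra_S\le C\Big(\frac{\Phi(S)}{\Phi(s)}\Big)^{1/2}.
\]
Both statements hold with the roles of $R$ and $R'$ exchanged.
\end{lemma}

\begin{proof}
(i) By \eqref{eq-mom}, $\la1_{\mathcal F}\ra_s\le\phi'(s)^2x+\varepsilon/x$ for every $x>0$. Take $x=\sqrt\varepsilon/\phi'(s)$, and use $\la m1_{\mathcal F}\ra_s^2\le\la m^2\ra_s\la1_{\mathcal F}\ra_s$ and \eqref{eq-comp}.

(ii) An $S$-cell meeting $R$ contains a geometric number, with mean $\Phi(s)/\Phi(S)$, of $s$-cells meeting $R$. Their masses are iid and independent of their number. By \eqref{eq-mom} the summands have mean zero and variance at most $C\phi(s)^{-2}$. So the left side is at most $C\phi(S)\phi(s)^{-1}(\Phi(s)/\Phi(S))^{1/2}$.
\end{proof}

\subsection{A potential on many scales}\label{subsec-pot}

Fix $s$ and $L\in\N$. For $0\le i\le L$ define $s^{(i)}$ by $\Phi(s^{(i)})=2^{-i}\Phi(s)$, and call the $s^{(i)}$-cells the cells of \emph{level} $i$. Write $J_i(y)=J_{s^{(i)}}(y)$, $a_i=a(s^{(i)})$ and $a_i'=a'(s^{(i)})$. Put
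\[
\theta=\frac1L\sum_{i=1}^L\frac{a_i'}{a_i},\qquad \tilde m=\frac{m'}{\theta},\qquad
V(y)=\frac1L\sum_{i=1}^L\frac{m(J_i(y))}{a_i},\qquad
\tilde V(y)=\frac1L\sum_{i=1}^L\frac{\tilde m(J_i(y))}{a_i}.
\]
By \eqref{eq-comp}, $1/6\le\theta\le6$. The potentials $V$ and $\tilde V$ are constant on $s$-cells, and it is important that they use the same weights $1/a_i$. By \eqref{eq-mom}, $V(0)$ has mean $1$ given $0\in R$, and $\tilde V(0)$ has mean $1$ given $0\in R'$. The next lemma is proved in Appendix~\ref{app-conc}.

\begin{lemma}\label{lem-conc}
There is an absolute constant $c>0$ such that
\[
\la m1_{\{|V-1|>1/10\}}\ra_s\le2e^{-cL},\qquad \la m'1_{\{|\tilde V-1|>1/10\}}\ra_s\le2e^{-cL}.
\]
\end{lemma}

\section{A quadratic identity and a new invariant}\label{sec-energy}

\begin{thm}\label{thm-var}
There is an absolute constant $K_0$ with the following property. If $T_f$ and $T_{f'}$ are similar, then $\Phi'(s)/\Phi(s)$ has a finite positive limit as $s\to0$, and
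\[
\sum_k\Big|\frac{\Phi'(z_{k+1})}{\Phi(z_{k+1})}-\frac{\Phi'(z_k)}{\Phi(z_k)}\Big|<\infty
\]
for every sequence $z_k>0$ such that $(\Phi(z_k))$ is $K_0$-sparse.
\end{thm}

The existence of the limit also follows from \cite{A77}; the new assertion is the finite variation. The theorem is proved at the end of the section, after two propositions.

\subsection{The two masses are locally proportional}

For $\vartheta>0$ put
\[
X(s,\vartheta)=\la|m-m'/\vartheta|\,1_{\D_s}\ra_s,\qquad D(s)=X(s,\theta_*(s)).
\]
Since $|M-M'/\vartheta|\le X(s,\vartheta)$, we have
\begin{equation}\label{eq-X}
M'(s)\Big|\frac1\vartheta-\frac1{\theta_*(s)}\Big|\le X(s,\vartheta),\qquad
|X(s,\vartheta_1)-X(s,\vartheta_2)|\le M'(s)\Big|\frac1{\vartheta_1}-\frac1{\vartheta_2}\Big| .
\end{equation}
In particular, $D(s)\le2X(s,\vartheta)$ for every $\vartheta$.

\begin{prop}\label{prop-local}
There is an absolute constant $K\ge8$ such that $\sum_kD(s_k)<\infty$ whenever $(\Phi(s_k))$ is $K$-sparse.
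\end{prop}

\begin{proof}
Let $k$ be large and put $s=s_k$, $S=s_{k+1}$ and $L=\lfloor\frac K2\log_2k\rfloor$. We use the notation of Subsection~\ref{subsec-pot}. Then $\Phi(S)\le k^{-K/2}\Phi(s^{(L)})$, so an $S$-cell is a union of cells of each level. Let $\sigma=m-\tilde m$.

\textbf{Step 1.} Fix an $S$-cell $I$, and let $J$ run over the $s$-cells in $I$. We have
\[
\sum_Jm(J)\tilde V(J)=\sum_J\tilde m(J)V(J),
\]
because both sides equal $L^{-1}\sum_{i=1}^La_i^{-1}\sum_Hm(H)\tilde m(H)$, where $H$ runs over the cells of level $i$ in $I$. Therefore $\sum_J\sigma(V+\tilde V)=\sum_JmV-\sum_J\tilde m\tilde V$. Rearranging,
\begin{equation}\label{eq-identity}
\sigma(I)=\sum_Jm(V-1)-\sum_J\tilde m(\tilde V-1)-\sum_J\sigma\,(V+\tilde V-2).
\end{equation}
The first two sums are
\[
\frac1L\sum_{i=1}^L\sum_H\Big(\frac{m(H)^2}{a_i}-m(H)\Big)
\quad\text{and}\quad
\frac1{\theta^2L}\sum_{i=1}^L\frac{a_i'}{a_i}\sum_H\Big(\frac{m'(H)^2}{a_i'}-m'(H)\Big).
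\]
By Lemma~\ref{lem-cells}(ii) and \eqref{eq-comp}, their absolute values have intensity at most $Ck^{-K/4}\le Ck^{-2}$.

\textbf{Step 2.} We estimate the last sum in \eqref{eq-identity}. Call a cell of level $i$, $0\le i\le L$, \emph{exceptional} if it meets $R$ and $|V-1|>1/10$ at all its points of $R$, or if it meets $R'$ and $|\tilde V-1|>1/10$ at all its points of $R'$. Let $\mathcal E$ be the family of $s$-cells contained in an exceptional cell of some level. Lemma~\ref{lem-conc} and Lemma~\ref{lem-cells}(i), applied at each level, give
\[
\la(m+m')1_{\mathcal E}\ra_s\le C(L+1)e^{-cL/4}.
\]
By convexity and \eqref{eq-mom},
\[
\la(m+m')(V+\tilde V)^2\ra_s\le\frac CL\sum_{i=1}^La_i^{-2}\la(m+m')^3\ra_{s^{(i)}}\le C .
\]
By the Cauchy--Schwarz inequality, the cells in $\mathcal E$ contribute at most $C(L+1)^{1/2}e^{-cL/8}$ to the intensity of $|\sigma|\,|V+\tilde V-2|$. This is at most $Ck^{-2}$ if the absolute constant $K$ is large enough, which we now assume.

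Let $J\notin\mathcal E$. If $J\in\D_s$, then $|V-1|\le1/10$ and $|\tilde V-1|\le1/10$ on $J$. We claim that in all cases $V,\tilde V\le11/10$ on $J$. Take $y\in J$, and let $i$ be the lowest level for which $J_i(y)$ meets $R'$; if there is none, then $\tilde V(y)=0$. Since $J_i(y)$ is not exceptional, it contains a point $y'$ with $\tilde V(y')\le11/10$. The terms of $\tilde V(y)$ of level below $i$ vanish, and the others equal those of $\tilde V(y')$. So $\tilde V(y)\le11/10$, and the argument for $V$ is the same. In particular $|V+\tilde V-2|\le2$ on $J$.

Now take absolute values in \eqref{eq-identity} and sum over $I\in\D_S$. We get
\begin{equation}\label{eq-main}
X(S,\theta)\le\tfrac15X(s,\theta)+C(\beta(s)-\beta(S))+Ck^{-2}.
\end{equation}

\textbf{Step 3.} By \eqref{eq-X}, \eqref{eq-theta} and $M'(s)\le M'(S)$,
\[
X(s,\theta)\le D(s)+X(S,\theta)+C(\beta(s)-\beta(S)).
\]
Insert this in \eqref{eq-main} and use $D(S)\le2X(S,\theta)$. The result is
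\[
D(s_{k+1})\le\tfrac12D(s_k)+C(\beta(s_k)-\beta(s_{k+1}))+Ck^{-2}.
\]
The last two terms are summable in $k$, and hence so is $D(s_k)$.
\end{proof}

\subsection{Comparison of the thinned sets}

Put $K_0=3K$ and let $(t_k)$ be $K_0$-sparse. For large $k$ define $s_k$, $S_k$ and $t_k'$ by
\begin{equation}\label{eq-scales}
\Phi(s_k)=k^Kt_k,\qquad\Phi(S_k)=k^{-K}t_k,\qquad t_k'=\frac{\kappa\,t_k}{\kappa'\theta_*(S_k)} .
\end{equation}
Then $(\Phi(s_k))$ is $K$-sparse, and the intervals $[S_k,s_k]$ are eventually disjoint. For $g:\N\to[0,1]$ we write $q[g]=\sum_ng(n)q(n)$.

\begin{prop}\label{prop-marks}
There is a summable sequence $(e_k)$ such that, for large $k$,
\[
\big|q_{t_k}[g]-q'_{t_k'}[g]\big|\le e_k
\]
for all $g:\N\to[0,1]$ with Lipschitz constant at most $k^{-2}s_k$.
\end{prop}

\begin{proof}
We drop the index $k$. Mark the points of $R$ independently with probability $t$, and those of $R'$ with probability $t'$. Given $R$, $R'$ and the labels, we do this independently in different $s$-cells. Within each cell we couple the two markings so that the events `$R$ has a mark' and `$R'$ has a mark' differ with the least possible probability.

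A cell containing marks is \emph{good} if it has exactly one mark of each kind, and \emph{bad} otherwise. Suppose a cell has $N$ points of $R$ and $N'$ points of $R'$. Since $0\le tN-(1-(1-t)^N)\le(tN)^2$, the expected number of marks in the cell, counted only if it is bad, is at most
\[
|tN-t'N'|+C(tN)^2+C(t'N')^2,\qquad\text{where }\ tN-t'N'=\kappa t\big(m-m'/\theta_*(S)\big).
\]
Let $W(I)$ be the number of marks in the bad cells of an $S$-cell $I$. From \eqref{eq-mom}, \eqref{eq-theta} and \eqref{eq-X} we obtain
\begin{equation}\label{eq-bad}
\la W1_{\D_S}\ra_S\le Ct\,\big(D(s)+\beta(s)-\beta(S)+t/\Phi(s)\big).
\end{equation}

Let $\Sigma(I)$ be the sum, over the marks of $R$ in $I$, of $g$ evaluated at the distance to the next mark of $R$. Define $\Sigma'(I)$ likewise. List from left to right the $s$-cells in $I$ that contain marks. If a good cell $J$ is followed by a good cell $J^+$, then the two distances measured from the marks in $J$ differ by at most $|J|+|J^+|$. The number of marks in $I$ not covered by this case is at most $3W(I)+2$. Hence
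\[
|\Sigma(I)-\Sigma'(I)|\le3W(I)+2+2k^{-2}s\sum_y|J_s(y)|,
\]
where $y$ runs over the marks of $R$ in $I$. The labels are independent of $R$ and its marks, so the last sum has intensity at most $Ct/s$. Also $\la1_{\D_S}\ra_S\le\phi(S)\le Ctk^{-K}$. Together with \eqref{eq-bad}, this gives
\begin{equation}\label{eq-SS}
\la|\Sigma-\Sigma'|1_{\D_S}\ra_S\le Ct\,\big(D(s)+\beta(s)-\beta(S)+k^{-2}\big).
\end{equation}

Next consider an $S$-cell $I$ meeting $R$, as seen from its first point of $R$. Let $y_1<y_2<\dots$ be the marks of $R$ from that point on, and let $\ell$ be the number of them in $I$. The event $\{\ell\ge j\}$ depends only on what happens up to $y_j$, and $y_{j+1}-y_j$ is independent of this and has law $q_t$. So $\Sigma(I)-\ell\,q_t[g]$ has second moment at most $\mathbb E\ell=t/\Phi(S)$. The same bound holds for $\ell-t|R\cap I|$. Therefore
\[
\big\la\big|\Sigma-\kappa t\,q_t[g]\,m\big|\big\ra_S\le2\phi(S)(t/\Phi(S))^{1/2}\le Ctk^{-2}.
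\]
Restricting to $\D_S$, and arguing in the same way for $R'$, we find
\[
\la\Sigma1_{\D_S}\ra_S=\kappa tM(S)\,q_t[g]+O(tk^{-2}),\qquad
\la\Sigma'1_{\D_S}\ra_S=\kappa't'M'(S)\,q'_{t'}[g]+O(tk^{-2}).
\]
By \eqref{eq-scales}, $\kappa't'M'(S)=\kappa tM(S)$. So \eqref{eq-SS} proves the claim with $e_k=C(D(s_k)+\beta(s_k)-\beta(S_k)+k^{-2})$. This sequence is summable by Proposition~\ref{prop-local} and the monotonicity of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-var}]
Apply Proposition~\ref{prop-marks} with $t_k=\Phi(z_k)$ and $g(n)=e^{-z_kn}$. This is allowed, since concavity gives $z_k/s_k\le\Phi(z_k)/\Phi(s_k)=k^{-K}$. By \eqref{eq-qt}, $q_{t_k}[g]=x/(1+x)$ and $q'_{t_k'}[g]=x'/(1+x')$, where
\[
x=1-\Phi(z_k),\qquad x'=(1-\Phi'(z_k))\,\frac{\phi(z_k)}{\phi'(z_k)\,\theta_*(S_k)} .
\]
Both numbers are bounded, by \eqref{eq-comp}. Hence
\[
\Big|\frac{\phi(z_k)}{\phi'(z_k)}-\theta_*(S_k)\Big|\le C(e_k+t_k),
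\]
which is summable. By \eqref{eq-theta} the sequence $\theta_*(S_k)$ has bounded variation, and it tends to $1$. So the same is true of $\phi'(z_k)/\phi(z_k)$. Finally, every sequence tending to $0$ has a subsequence to which this applies, so $\Phi'(s)/\Phi(s)\to\kappa/\kappa'$.
\end{proof}

\section{On the rate of merging}\label{sec-rate}

We measure the distance between $f$ and $f'$ after about $2^j$ returns by
\begin{equation}\label{eq-dj}
d_j=\inf_{0<t'\le1}\|q_{2^{-j}}-q'_{t'}\| .
\end{equation}
The infimum allows the two chains to count returns at different speeds.

\begin{thm}\label{thm-rate}
(i) For arbitrary $f$ and $f'$, if $\sum_jd_j<\infty$, then $f\approx f'$. In particular $T_f$ and $T_{f'}$ are similar.

(ii) If $f$ and $f'$ satisfy \eqref{eq-tail} and $T_f$, $T_{f'}$ are similar, then $\sum_{j\ge2}d_j/\log j<\infty$.
\end{thm}

For instance, if \eqref{eq-tail} holds and $d_j\asymp j^{-\gamma}$, then the shifts are similar if and only if $\gamma>1$.

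\subsection{The sufficient condition}

We regroup the gaps of both renewal sets into blocks with a common length distribution. Passing to a common renewal process is the strategy of Aaronson and Keane \cite{AK}. The stopping rule below is of the kind studied by Rost \cite{Rost}, and quotients like $(1-f')/(1-f)$ occur in Bertoin's work on regenerative embeddings \cite{Bertoin}.

\begin{lemma}\label{lem-regroup}
(i) $f\approx q_t$ for every $t\in(0,1]$.

(ii) If $\|(1-f')/(1-f)-1\|<1/2$, then $f\approx f'$.
\end{lemma}

\begin{proof}
A point of $T_f\times\bB$ is a set $R$ together with iid uniform variables $(U_y)_{y\in\Z}$. Suppose we select, commuting with the shift, a subset $\Gamma\subset R$ such that, given $0\in\Gamma$, the blocks are iid and their length has law $\pi$. Here the block between consecutive points $x<x'$ of $\Gamma$ records $R$ and $U$ on $(x,x']$. Given its length, a block has a nonatomic law on a standard space, so it can be recoded as a vector of uniform variables of that length. Hence $f\approx\pi$. The choice $\Gamma=\{y\in R:U_y\le t\}$ proves (i).

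For (ii), let $e=(1-f')/(1-f)-1$; its constant term is $0$. For a real sequence $\sigma$, let $\sigma^\pm$ be its termwise positive and negative parts. By the contraction principle, the equation $\sigma=(1+\sigma^-)e$ has a solution in $\ell^1$. It satisfies $\sigma(0)=0$ and $\|\sigma\|\le\|e\|/(1-\|e\|)<1$. Put $\nu=1+\sigma^+$ and $\nu'=1+\sigma^-$. Then $\nu=\nu'(1+e)$, so $\nu(1-f)=\nu'(1-f')$. Define
\[
\pi=1-\nu(1-f)=\nu f-\sigma^+=\nu'f'-\sigma^- .
\]
For each $n$, one of $\sigma^\pm(n)$ vanishes. So $\pi\ge0$, and $\pi$ is a probability distribution on $\N$. We show that $f\approx\pi$; the proof that $f'\approx\pi$ is the same.

From each $x\in R$ start a \emph{run}, which visits the later points $y\in R$ in order. It passes $y$ if $U_y\le\nu(y-x)/(\nu f)(y-x)$, and otherwise it stops at $y$. By induction on $n\ge1$, the run reaches $x+n$ with probability $(\nu f)(n)$, passes it with probability $\nu(n)$, and stops there with probability $\pi(n)$. The mean number of points passed is $\|\sigma^+\|<1$. By stationarity, this is also the mean number of runs passing a given point of $R$. So with positive probability a point is passed by no run, and by ergodicity such \emph{free} points occur arbitrarily far in both directions.

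Start a run at a free point, start the next run where it stops, and so on. This chain of runs stops at every later free point. Hence these chains combine into one two-sided chain; let $\Gamma$ be its set of stopping points. Whether $0\in\Gamma$ depends only on $R$ and $U$ on $(-\infty,0]$. So, given $0\in\Gamma$, the next block is independent of all earlier blocks, and its length has law $\pi$. By stationarity the blocks are iid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}(i)]
Write $Q_j=q_{2^{-j}}$. Choose $t_j'$ such that $Q_j'=q'_{t_j'}$ satisfies $\|Q_j-Q_j'\|\le\varepsilon_j:=d_j+2^{-j}$, and put $\rho_j=t'_{j+1}/t_j'$.

Thinning with probability $1/2$ maps a law $q$ to $\sum_{n\ge1}2^{-n}q^n$, and this map is $2$-Lipschitz. Hence $\|q'_{t_j'/2}-q'_{t'_{j+1}}\|\le2\varepsilon_j+\varepsilon_{j+1}$. On the other hand, let $\rho,\tau\in(0,1]$. At the point $z\in(0,1)$ where $q'_\tau(z)=1/2$ we have $q'_{\rho\tau}(z)=\rho/(1+\rho)$, so $\|q'_{\rho\tau}-q'_\tau\|\ge(1-\rho)/4$. It follows that $|\rho_j-1/2|\le C(\varepsilon_j+\varepsilon_{j+1})$ for large $j$. In particular $t_j'$ eventually decreases to $0$.

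By \eqref{eq-qt}, for large $j$,
\[
1-Q_{j+1}=\frac{1-Q_j}{1-\frac12Q_j},\qquad 1-Q'_{j+1}=\frac{1-Q'_j}{1-(1-\rho_j)Q'_j}.
\]
For $|z|<1$, both $Q_j(z)$ and $Q_j'(z)$ tend to $0$. So for large $n$,
\[
\frac{1-Q_n'}{1-Q_n}=\prod_{j\ge n}\frac{1-(1-\rho_j)Q_j'}{1-\frac12Q_j}.
\]
Since $\|(1-\frac12Q_j)^{-1}\|\le2$, the $j$th factor is within $\varepsilon_j+2|\rho_j-1/2|$ of $1$ in norm. These bounds are summable. So the product converges in $\ell^1$, and it is at distance less than $1/2$ from $1$ when $n$ is large. Lemma~\ref{lem-regroup} gives $f\approx Q_n\approx Q_n'\approx f'$.
\end{proof}

\subsection{The necessary condition}

To pass from Lipschitz test functions to total variation we need a smoothing estimate. Let $p_\tau=e^{-\tau(1-f)}$ be the law of the time needed for a Poisson number of returns with mean $\tau$, so that $u=\int_0^\infty p_\tau\,\dd\tau$. The following lemma is proved in Appendix~\ref{app-smooth}.

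\begin{lemma}\label{lem-smooth}
Assume \eqref{eq-tail}. Then $\|(1-z)p_\tau\|\le C/b(\tau)$ for $\tau\ge1$. Moreover, $\|(1-z^x)q_t\|\le CtA(x)$ for $x\in\N$ and $t\le1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-rate}(ii)]
Let $(t_k)$ be $K_0$-sparse. We use the notation \eqref{eq-scales} and put $w=\lceil k^2/s_k\rceil$. Given $g_0:\N\to[0,1]$, the average $g(n)=w^{-1}\sum_{x=0}^{w-1}g_0(n+x)$ has Lipschitz constant at most $k^{-2}s_k$. By Lemma~\ref{lem-smooth} and the concavity of $\Phi$,
\[
|q_{t_k}[g]-q_{t_k}[g_0]|\le\frac{Ct_k}{\Phi(1/w)}\le\frac{Ct_kws_k}{\Phi(s_k)}\le Ck^{2-K}.
\]
By \eqref{eq-comp}, the same bound holds for $q'_{t_k'}$. So Proposition~\ref{prop-marks} yields
\begin{equation}\label{eq-sparse}
\sum_k\|q_{t_k}-q'_{t_k'}\|<\infty .
\end{equation}
Split $\N$ into consecutive intervals $B_k$ of length $\lceil K_0\log_2(k+1)\rceil$, and choose $j_k\in B_k$ maximising $d_j$. The sequences $(2^{-j_{2k}})$ and $(2^{-j_{2k+1}})$ are $K_0$-sparse, so $\sum_kd_{j_k}<\infty$ by \eqref{eq-sparse}. Every $j\in B_k$ satisfies $j\ge k$. Hence $\sum_{j\in B_k}d_j/\log j\le Cd_{j_k}$ for $k\ge2$, and the result follows.
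\end{proof}

\section{Examples of renewal shifts with an exact criterion}\label{sec-examples}

In this section we perturb the tail of a law satisfying \eqref{eq-tail}. We first give a sufficient condition in terms of the tails themselves. We then show that it is necessary when the perturbation oscillates slowly.

\subsection{Tail ratios of bounded variation}

\begin{prop}\label{prop-bv}
Let $f$ and $f'$ satisfy \eqref{eq-tail}. If the sequence $r(n)=\oF'(n)/\oF(n)$ has bounded variation and a positive limit, then $f\approx f'$.
\end{prop}

\begin{proof}
Since $r(0)=1$, we have $\oF'-\oF=\sum_{H\ge1}(r(H)-r(H-1))\,\oF_{\ge H}$. Here $\oF_{\ge H}$ is $\oF$ restricted to $[H,\infty)$, and $\oF_{<H}=\oF-\oF_{\ge H}$. So, coefficientwise,
\[
\frac{1-f'}{1-f}-1=\sum_{H\ge1}(r(H)-r(H-1))\,u\,(1-z)\oF_{\ge H}.
\]
We claim that $\|u(1-z)\oF_{\ge H}\|\le C$, uniformly in $H$. Write $u=u^{(1)}+u^{(2)}$, where $u^{(1)}=\int_0^{A(H)}p_\tau\,\dd\tau$ and $u^{(2)}=p_{A(H)}u$. First,
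\[
\|u^{(1)}(1-z)\oF_{\ge H}\|\le2A(H)\oF(H)\le C .
\]
Next, $u^{(2)}(1-z)\oF=p_{A(H)}$ has norm $1$. Finally, by Lemma~\ref{lem-smooth} and Karamata's theorem,
\[
\|u^{(2)}(1-z)\oF_{<H}\|\le\sum_{n<H}\oF(n)\int_{A(H)}^\infty\frac{C\,\dd\tau}{b(\tau)}\le C\,\frac H{A(H)}\cdot\frac{A(H)}H .
\]
This proves the claim. By Lemma~\ref{lem-regroup}(ii), $f\approx f'$ as soon as the variation of $r$ is below a positive threshold depending only on $f$.

In general, consider the laws $f^x=(1-x)f+xf'$ for $0\le x\le1$. They satisfy \eqref{eq-tail}. The ratio of the tails of $f^y$ and $f^x$ is $1+(y-x)(r-1)/(1-x+xr)$, whose variation is $O(|y-x|)$. So every $\approx$-class meets this family in an open subset of $[0,1]$. By connectedness, there is only one class.
\end{proof}

\subsection{Slowly oscillating perturbations}

Fix $f$ satisfying \eqref{eq-tail}, and put $v(n)=\log(1/\oF(n))$. Call a Lipschitz function $\varrho:[0,\infty)\to[1/2,2]$ \emph{admissible} if $\varrho(0)=1$ and $|\dot\varrho|\le1/4$. The map $x\mapsto x\varrho(\log(1/x))$ is then strictly increasing on $(0,1]$. So
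\begin{equation}\label{eq-pert}
\oF_\varrho(n)=\oF(n)\,\varrho(v(n))
\end{equation}
is the tail of a law $f_\varrho$. This law has the same support as $f$ and satisfies \eqref{eq-tail}.

For large $y$, let $s(y)$ solve $\Phi(s(y))=e^{-y}$. Let $\omega_y$ be the law of $v(n)$ when $n\ge0$ is chosen with probability proportional to $\oF(n)e^{-s(y)n}$. Since $1-f=(1-z)\oF$,
\begin{equation}\label{eq-avg}
\bar\varrho(y):=\frac{\Phi_\varrho(s(y))}{\Phi(s(y))}=\int\varrho\,\dd\omega_y .
\end{equation}
The next lemma is proved in Appendix~\ref{app-weights}.

\begin{lemma}\label{lem-weights}
There are $C,\gamma>0$ such that $\omega_y\{v:|v-y|>x\}\le Ce^{-\gamma x}$ for all $x>0$ and all large $y$.
\end{lemma}

\begin{thm}\label{thm-exact}
Let $\varrho$ be admissible and twice continuously differentiable, with $\ddot\varrho(y)=O(y^{-1-\eta})$ for some $\eta>0$. Then the following are equivalent:
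\[
\text{(a) $T_f$ and $T_{f_\varrho}$ are similar;}\qquad
\text{(b) } f\approx f_\varrho;\qquad
\text{(c) }\int_0^\infty|\dot\varrho(y)|\,\dd y<\infty .
\]
\end{thm}

\begin{proof}
Since $v$ is monotone, (c) implies (b) by Proposition~\ref{prop-bv}. Clearly (b) implies (a).

Assume (a). By \eqref{eq-avg}, Lemma~\ref{lem-weights} and Taylor's formula on $|v-y|\le y/2$,
\[
\bar\varrho(y)=\varrho(y)+O\big(|\dot\varrho(y)|+y^{-1-\eta}\big).
\]
Let $y_{k+1}=y_k+K_0\log k$, with $y_2$ large. Then $y_k\ge k$ for large $k$, so on $[y_k,y_{k+1}]$ we have $\dot\varrho=\dot\varrho(y_k)+O(k^{-1-\eta}\log k)$. Therefore
\[
\bar\varrho(y_{k+1})-\bar\varrho(y_k)=\dot\varrho(y_k)\big(K_0\log k+O(1)\big)+O(k^{-1-\eta}\log^2k).
\]
The sequence $(e^{-y_k})$ is $K_0$-sparse, so the left side is absolutely summable by Theorem~\ref{thm-var}. Hence $\sum_k|\dot\varrho(y_k)|\log k<\infty$, which gives (c).
\end{proof}

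\subsection{Perturbations of the Wang map}

Let $1=\xi_0>\xi_1>\dots$ decrease to $0$, with $\xi_1=1/2$. The associated Wang map \cite{GW} sends each interval $[\xi_{n+1},\xi_n]$, $n\ge1$, linearly onto $[\xi_n,\xi_{n-1}]$, and equals $2x-1$ on $(1/2,1]$. Its return times to $(1/2,1]$ are iid with tail $\oF(n)=\xi_n$, so it is similar to the corresponding renewal shift.

Let $\xi_n\asymp n^{-\alpha}$ with $\alpha\in(0,1)$. For example, take $\xi_n=\frac12n^{-\alpha}$, or either of the log-periodic sequences in \cite[Section 6]{KT}. Fix $\gamma_1,\gamma_2\in(0,1/2]$ and consider a second Wang map with
\[
\xi_n'=\xi_n\big(1+v_n^{-\gamma_1}\sin(v_n^{\gamma_2})\big),\qquad v_n=\log(1/\xi_n),
\]
for large $n$. Then $\xi_n'\sim\xi_n$. In the examples just named, the two maps therefore obey the same Darling--Kac laws, by \cite{DK} or \cite[Theorem 3.1]{KT}.

By Proposition~\ref{prop-bv}, the first finitely many $\xi_n'$ do not affect similarity. So we may assume \eqref{eq-pert}, with $\varrho(y)=1+y^{-\gamma_1}\sin(y^{\gamma_2})$ for large $y$. Here $\ddot\varrho(y)=O(y^{-1-\gamma_1})$, and Theorem~\ref{thm-exact} shows that
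\begin{center}
the two maps are similar if and only if $\gamma_2<\gamma_1$.
\end{center}
For $\gamma_2\ge\gamma_1$ they have no common extension and no common $\sigma$-finite factor, and their natural extensions are not isomorphic.

\section{A family of Markov shifts which cannot be classified}\label{sec-anti}

An equivalence relation is \emph{classifiable by countable structures} if there is a Borel assignment of countable structures to its points, such that two points are equivalent exactly when their structures are isomorphic. This includes classification by a real number such as entropy, by a sequence of real numbers, or by a countable group. Consider the relation on sets $E,E'\subset\N$ given by
\begin{equation}\label{eq-summable}
\sum_{k\in E\triangle E'}\frac1k<\infty .
\end{equation}
By Hjorth's theory of turbulence \cite{Hjorth}, it is not classifiable by countable structures; see \cite[Chapter 13]{Kanovei}. Foreman and Weiss \cite{FW} used this theory to rule out such a classification of all ergodic probability preserving transformations. We show that in infinite measure Markov shifts already suffice.

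We first note that $T_f\times\bB$ is a countable state Markov shift. Fix a probability $\varpi$ on $\N$ with infinite entropy. Let $\mathcal M_f$ be the two-sided shift of the following chain. Its states are the triples $(\ell,i,j)$ with $f_\ell\varpi_i>0$ and $0\le j<\ell$. It increases $j$ by one until $j=\ell-1$, and then jumps to $(\ell',i',0)$ with probability $f_{\ell'}\varpi_{i'}$. Thus $\mathcal M_f$ consists of iid gaps with law $f$, each carrying an independent symbol with law $\varpi$. By Ornstein's theorem \cite{Orn}, the sequence of symbols can be recoded as a sequence of iid uniform variables. Hence $\mathcal M_f$ is isomorphic to $T_f\times\bB$.

\begin{thm}\label{thm-anti}
Let $f$ satisfy \eqref{eq-tail}. There is a continuous map $E\mapsto f_E$ from subsets of $\N$ to laws with the same support as $f$, such that $\oF_E(n)\sim\oF(n)$ for every $E$, and such that the following hold.
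\begin{itemize}
\item[(i)] If \eqref{eq-summable} holds, then $\mathcal M_{f_E}$ and $\mathcal M_{f_{E'}}$ are isomorphic.
\item[(ii)] If \eqref{eq-summable} fails, then $T_{f_E}$ and $T_{f_{E'}}$ are not similar, and so neither are $\mathcal M_{f_E}$ and $\mathcal M_{f_{E'}}$.
\end{itemize}
Consequently, neither isomorphism of null recurrent Markov shifts nor similarity of renewal shifts is classifiable by countable structures. This remains true among those whose return time tail is asymptotic to $\oF$.
\end{thm}

If $f$ satisfies the semistable hypothesis of \cite[Theorem 3.1]{KT}, then so does every $f_E$, with the same data. All members of the family then have the same Darling--Kac limit laws, along the same subsequences and with the same normalisation.

\begin{proof}
Let $\chi_k(y)$ equal $1$ for $|y-4k^2|\le k$, equal $0$ for $|y-4k^2|\ge k+1$, and be linear in between. These functions have disjoint supports, and
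\[
\varrho_E=1+\sum_{k\in E}\frac{\chi_k}{4k}
\]
is admissible and tends to $1$. Let $f_E=f_{\varrho_E}$. Each value of $f_E$ depends on only finitely many coordinates of $E$, so the map is continuous.

The variation of $\varrho_{E'}/\varrho_E$ is at most $C\sum_{k\in E\triangle E'}1/k$. So (i) follows from Proposition~\ref{prop-bv}.

For (ii), put $y_j=j^2$. Within distance $k$ of $y_{2k}$, the function $\varrho_E$ equals $1+1_E(k)/(4k)$. Within distance $k$ of $y_{2k+1}$, it equals $1$. By \eqref{eq-avg} and Lemma~\ref{lem-weights},
\[
\bar\varrho_E(y_{2k})=1+\frac{1_E(k)}{4k}+O(e^{-\gamma k}),\qquad\bar\varrho_E(y_{2k+1})=1+O(e^{-\gamma k}).
\]
Since $\Phi_{\varrho_E}(s(y_j))\asymp e^{-j^2}$, this sequence is $K_0$-sparse. If $T_{f_E}$ and $T_{f_{E'}}$ are similar, Theorem~\ref{thm-var} shows that the sequence $\bar\varrho_{E'}(y_j)/\bar\varrho_E(y_j)$ has bounded variation. By the last display, this forces \eqref{eq-summable}.

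A classification by countable structures, composed with $E\mapsto f_E$, would therefore classify the relation \eqref{eq-summable}, which is impossible.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem-conc}}\label{app-conc}

We treat $\tilde V$; the proof for $V$ is the same. Condition on $0\in R'$, and put $x_i=\Phi'(s^{(i)})$. Give each gap of $R'$ the value of $\Phi'$ at the smallest label of its bonds. These values are iid and uniform on $(0,1)$, and a gap is cut at level $i$ exactly when its value is at most $x_i$.

Let $G_i$ be the index of the first gap to the right of $0$ that is cut at level $i$, and let $G_i^-$ be its independent analogue on the left. Then $|R'\cap J_i(0)|=G_i+G_i^--1$. By induction on $i$, given $G_1,\dots,G_i$, the value of gap number $G_i$ is uniform on $(0,x_i)$, and the later values are still iid and uniform. So $G_1$ and the increments $G_i-G_{i-1}$, $2\le i\le L$, are independent. The $i$th of these variables is stochastically dominated by a geometric variable with parameter $x_i$.

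By \eqref{eq-mom} and \eqref{eq-comp}, the coefficient of the $i$th variable in $L\theta\tilde V(0)$ is
\[
\sum_{j=i}^L\frac1{\kappa'a_j}\le\frac{2\phi(s^{(i)})}{\kappa'}\le6x_i .
\]
Thus $L\theta\tilde V(0)$ is a constant plus a sum of $2L$ independent nonnegative variables $Y$, for which $\mathbb Ee^{Y/12}$ is bounded by an absolute constant. Its mean is $L\theta$, and $\theta\ge1/6$. Bernstein's inequality gives the result. \qed

\subsection{Proof of Lemma~\ref{lem-smooth}}\label{app-smooth}

In the first estimate we may assume that $\tau$ is large. Write $b=b(\tau)$. The law $p_\tau$ is the convolution of a probability distribution with the compound Poisson law $p$ formed from the jumps of size at most $b$. So it suffices to bound $h=(1-z)p$. The characteristic function of $p$ is
\[
\psi(x)=\exp\Big(-\tau\sum_{n\le b}f_n(1-e^{inx})\Big).
\]
By \eqref{eq-tail} and regular variation, there are $\varepsilon,x_0>0$ such that $\oF(\varepsilon/|x|)-\oF(1/|x|)\ge1/A(1/|x|)$ for $0<|x|\le x_0$. For $1/b\le|x|\le x_0$ this gives
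\[
\sum_{n\le b}f_n(1-\cos nx)\ge\frac{1-\cos\varepsilon}{A(1/|x|)} .
\]
For $x_0\le|x|\le\pi$ and large $b$, the same sum is bounded below by a positive constant, by aperiodicity. Since $\tau=A(b)$, Potter's bounds yield $|\psi(x)|\le C\exp(-|bx|^{\alpha/2}/C)$ on $[-\pi,\pi]$. By Karamata's theorem,
\[
|\dot\psi|\le|\psi|\,\tau\sum_{n\le b}nf_n\le Cb|\psi| .
\]
Parseval's identity now gives $\|h\|_2\le Cb^{-3/2}$ and $\|(nh_n)\|_2\le Cb^{-1/2}$. Splitting the sum at $n=b$ and using the Cauchy--Schwarz inequality,
\[
\|h\|\le C\big(b^{1/2}\|h\|_2+b^{-1/2}\|(nh_n)\|_2\big)\le C/b .
\]

For the second estimate, \eqref{eq-qt} gives $q_t=tf\int_0^\infty e^{-t\tau}p_{(1-t)\tau}\,\dd\tau$. Since $b$ is regularly varying with index $1/\alpha>1$,
\[
\|(1-z^x)q_t\|\le2t\int_0^\infty\|(1-z^x)p_\tau\|\,\dd\tau\le2t\Big(2A(x)+\int_{A(x)}^\infty\frac{Cx}{b(\tau)}\,\dd\tau\Big)\le CtA(x).
\]
\qed

\subsection{Proof of Lemma~\ref{lem-weights}}\label{app-weights}

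Let $s=s(y)$. We have $v(n)=\log A(n+1)+O(1)$ and $y=\log A(1/s)+O(1)$. By Potter's bounds, $|v(n)-y|\le|\log(s(n+1))|+C$. The probability of choosing $n$ is at most $CsA(1/s)\oF(n)e^{-sn}$. By Karamata's theorem and Potter's bounds, the integers with $s(n+1)<e^{-x}$ have total probability at most $Ce^{-(1-\alpha)x/2}$. Those with $s(n+1)>e^x$ have total probability at most $C\exp(-e^x)$. The lemma follows. \qed

\end{document}
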